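\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\XX}{\mathscr{X}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\JJ}{\mathscr{J}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Unibranch divisors]{Unibranch divisors and degree three cohomology of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the function field of a $p$-adic curve, or of a surface over a
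finite field of characteristic $p$, and let $l\neq p$ be a prime. Parimala and
Suresh proved that a class in $H^3(K,\mu_l^{\otimes 3})$ is divisible by a given
symbol in $H^2(K,\mu_l^{\otimes 2})$ if it is so at every discrete valuation.
We give a short proof which covers both kinds of field at once. We approximate
the local solutions by a function whose divisor acquires at most one new branch
at each point of the ramification locus. Reciprocity then forces this function
to be a global solution. The argument applies to every Brauer class of order
prime to $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a global field, $n$ an integer invertible in $k$ and
$\chi\in H^1(k,\Z/n)$. Class field theory shows that an element of
$H^2(k,\mu_n)$ has the form $\chi\cdot(f)$ as soon as it has this form over
every completion of $k$. Parimala and Suresh established the following analogue
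in degree three (\cite{PS2}, Theorem 1.1).

\begin{theorem}[Parimala--Suresh]\label{ps}
Let $K$ be the function field of a smooth projective integral curve over a
$p$-adic field, or of a smooth projective integral surface over a finite field
of characteristic $p$. Fix a prime $l\neq p$, a symbol
$\alpha\in H^2(K,\mu_l^{\otimes 2})$ and a class
$\zeta\in H^3(K,\mu_l^{\otimes 3})$. If the equation $\zeta=\alpha\cdot(f)$ has
a solution in $K_\nu^*$ for each discrete valuation $\nu$ of $K$, then it has a
solution in $K^*$.
\end{theorem}

Here $K_\nu$ is the completion at $\nu$. This principle first arose in their
work on the $u$-invariant of function fields of $p$-adic curves (\cite{PS1}).
In (\cite{PS2}) it is applied to the unramified cohomology of conic bundles and
to the integral Tate conjecture.

The proof in (\cite{PS2}) rests on Saltman's analysis of Brauer classes on
surfaces (\cite{S1}, \cite{S2}). It sorts the nodes of the ramification divisor
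of $\alpha$ into types, removes certain loops by blowing up, solves the equation
at each node, and then corrects the resulting function twice. Pirutka
(\cite{Pi}) extended this analysis to classes $\alpha$ which are not symbols,
for surfaces over finite fields. Suresh (\cite{Su}) proved a variant, under
additional hypotheses, which includes curves over number fields. For $p$-adic
curves, Gosavi (\cite{Go}) found a different proof, valid for all Brauer classes
of order prime to $p$. It combines the patching theorems of Harbater, Hartmann
and Krashen with a description of the kernel of multiplication by $\alpha$ in
terms of reduced norms. It needs a complete discretely valued ground field, and
so does not cover surfaces over finite fields.

In this paper we prove the following statement by a direct argument.
Theorem \ref{ps} follows from it by adjoining the $l^{\rm th}$ roots of unity
and taking a norm.

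\begin{theorem}\label{general}
Let $K$ be as in (\ref{ps}) and $n$ a positive integer prime to $p$. Let
$\alpha\in H^2(K,\mu_n)$ and $\zeta\in H^3(K,\mu_n^{\otimes 2})$ be arbitrary.
If the equation $\zeta=\alpha\cdot(f)$ has a solution in $K_\nu^*$ for each
discrete valuation $\nu$ of $K$, then it has a solution in $K^*$.
\end{theorem}

The proof runs as follows. Take a regular model of $K$ on which $\alpha$ and
$\zeta$ are unramified outside a normal crossing divisor $S$. If $f$
approximates the local solutions along $S$, then $\zeta-\alpha\cdot(f)$ can
ramify only along the other curves which occur in $\dv(f)$ modulo $n$. Call
their union $D$. We show that $f$ can be chosen so that $D$ has a single branch
at each point where it meets $S$ (\ref{approx}). This is an elementary geometric
statement in which $\alpha$ and $\zeta$ play no part. \emph{Every such $f$ is a
solution.} Indeed, the residues along $D$ are Brauer classes of local or global
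fields. Their local invariants vanish away from $S$, because $\alpha$ is
unramified there. At a point of $S$, reciprocity says that the invariants on the
branches of $D$ add up to zero, and there is only one branch.

We never compute $\alpha$ near a point of $S$, and we use no patching and no
reduced norms. The arithmetic input consists of three standard results, recalled
in (\ref{facts}), all of which are also used in (\cite{PS2}).

The plan of approximating along $S$ and finishing with the vanishing of
unramified $H^3$ is that of Parimala and Suresh. They also apply reciprocity to
a class ramified along a single regular branch (\cite{PS2}, 2.4). The device of
leaving one place uncontrolled and settling it by reciprocity is classical
(cf.\ \cite{Se}, Chapter III, Theorem 4). The irreducibility test in
(\ref{node}) is a form of the Newton polygon criterion of Dumas and Ore
(cf.\ \cite{Or}). What we add is the approximation statement (\ref{approx}) and
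the observation that it suffices.

\section{Preliminaries}

Let $R$ be a finite field of characteristic $p$ or the ring of integers of a
$p$-adic field, and let $n$ be prime to $p$. By a \emph{surface} we mean a
regular integral scheme $\XX$ of dimension two, projective and flat over $R$.
We write $K$ for its function field. For a closed point $P$, the local ring
$A_P$ is regular of dimension two and has finite residue field. We write $\m_P$
for its maximal ideal and $\hat A_P$ for its completion.

A \emph{curve} on $\XX$ is an integral closed subscheme $C$ of dimension one.
It defines a discrete valuation $\nu_C$ of $K$, with completion $K_C$ and
residue field $\kappa(C)$. The normalization $\tilde C$ is finite over $C$. It
is either a smooth projective curve over a finite field or the spectrum of the
ring of integers of a $p$-adic field. A \emph{branch} at a closed point $P$ is a
pair $(C,Q)$, where $C$ is a curve through $P$ and $Q\in\tilde C$ lies over $P$.
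It is a branch \emph{of} a divisor $D$ if $C$ is a component of $D$.

A \emph{normal crossing divisor} is a non-zero reduced effective divisor $S$
such that at each closed point $P\in S$, for suitable generators $x,y$ of
$\m_P$, one of the following holds:
\begin{itemize}
\item the ideal of $S$ in $A_P$ is $(x)$;
\item the ideal of $S$ in $A_P$ is $(xy)$, in which case we call $P$ a
\emph{node}.
\end{itemize}
Every field $K$ as in (\ref{ps}) is the function field of a surface
(\cite{Li}). After finitely many blow-ups at closed points, the inverse image of
a given non-empty proper closed subset of a surface is the support of a normal
crossing divisor (\cite{St}, Tag 0BIC).

For residue maps we refer to (\cite{CT}, \S 3). The class of $f\in K^*$ in
$H^1(K,\mu_n)$ is written $(f)$. Each curve $C$ gives residue maps
$$\partial_C:H^i(K,\mu_n^{\otimes j})\to H^{i-1}(\kappa(C),\mu_n^{\otimes (j-1)}),$$
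which factor through the cohomology of $K_C$. A class is \emph{unramified} at
$C$ if its residue is zero. This holds whenever the class comes from the
\'etale cohomology of the valuation ring. If $\alpha\in H^2(K,\mu_n)$ comes from
the valuation ring, with specialization $\alpha_C\in H^2(\kappa(C),\mu_n)$, then
\begin{equation}\label{residue}
\partial_C(\alpha\cdot(f))=\nu_C(f)\,\alpha_C\qquad\text{for all } f\in K^*.
\end{equation}

For a finite field $\kappa$, evaluation at the Frobenius identifies
$H^1(\kappa,\Z/n)$ with $\Z/n$. Under these identifications, corestriction
between finite fields is the identity. Thus the residue at a closed point $Q$
of $\tilde C$ is a map
$$\inv_Q:H^2(\kappa(C),\mu_n)\to\Z/n,$$
the usual local invariant. We shall use the following known results.

\begin{theorem}\label{facts}
Let $\XX$ be a surface and $\xi\in H^3(K,\mu_n^{\otimes 2})$.
\begin{itemize}
\item[(a)] Let $C$ be a curve and $\beta\in H^2(\kappa(C),\mu_n)$. If
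$\inv_Q(\beta)=0$ for all closed points $Q$ of $\tilde C$, then $\beta=0$.
\item[(b)] For each closed point $P$ of $\XX$ we have
$\sum_{(C,Q)}\inv_Q(\partial_C\xi)=0$, the sum being over all branches at $P$.
\item[(c)] If $\partial_C\xi=0$ for all curves $C$ on $\XX$, then $\xi=0$.
\end{itemize}
\end{theorem}

Part (a) is local and global class field theory. Part (b) is the reciprocity
law, which says that the residue maps form a complex (\cite{Ka}, 1.7). Part (c)
is due to Colliot-Th\'el\`ene, Sansuc and Soul\'e over a finite field
(\cite{CTSS}, p.~790) and to Kato in the $p$-adic case (\cite{Ka}, 5.2); see
also (\cite{KS}, Theorem 0.4).

We end this section with two standard lemmas.

\begin{lemma}\label{branch}
Let $D$ be an effective divisor on $\XX$, with local equation $s\in A_P$ at a
closed point $P$. If $s$ is irreducible in $\hat A_P$, then $D$ has exactly one
branch at $P$.
\end{lemma}

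\begin{proof}
Put $B=A_P/(s)$. Since $\hat A_P$ is factorial, $\hat B$ is a domain. Hence $B$
is a domain, and only one component of $D$ contains $P$. The normalization
$\tilde B$ is finite over $B$, so $\tilde B\otimes_B\hat B$ is the product of
the completions of $\tilde B$ at its maximal ideals. By flatness this ring
embeds in the fraction field of $\hat B$. Therefore $\tilde B$ is local.
\end{proof}

\begin{lemma}\label{poly}
For $d\geq 1$ and $c\in\F_q^*$, there is a monic irreducible polynomial over
$\F_q$ of degree $d$ with constant term $c$.
\end{lemma}

\begin{proof}
The norm $\F_{q^d}^*\to\F_q^*$ is onto, so $1+q+\dots+q^{d-1}$ elements have
norm $(-1)^dc$. At most $q+\dots+q^{d-1}$ elements have degree less than $d$
over $\F_q$. Hence some element of norm $(-1)^dc$ has degree $d$, and we take
its minimal polynomial.
\end{proof}

\section{Unibranch divisors on surfaces}

This section involves no Galois cohomology. We first show that a function
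vanishing at a node can be made analytically irreducible without changing its
restriction to the two curves through the node.

\begin{lemma}\label{node}
Let $A$ be a two-dimensional regular local ring with maximal ideal $\m=(x,y)$
and finite residue field $\kappa$. Let $g\in\m$ be divisible by neither $x$ nor
$y$. Then there are $g'\in g+xyA$ and $M\geq 1$ such that every element of
$g'+\m^M$ is irreducible in $\hat A$.
\end{lemma}

\begin{proof}
Since $A/(x)$ and $A/(y)$ are discrete valuation rings and $(x)\cap(y)=(xy)$,
we can write
$$g\equiv ux^{da}+vy^{db}\pmod{xy},$$
with $u,v\in A^*$, with $a,b,d\geq 1$ and with $a,b$ coprime. By (\ref{poly}),
there is a binary form $\Phi=uU^d+\dots+vV^d$ over $A$ whose reduction
$\bar\Phi\in\kappa[U,V]$ is irreducible. Put
$$g'=\Phi(x^a,y^b),\qquad M=dab+1.$$
Then $g'\equiv g$ modulo $xy$.

Give $x$ weight $b$ and $y$ weight $a$. Let $F^r\subset\hat A$ be the ideal
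generated by the monomials of weight at least $r$, so that
$F^{abr}\subset\m^r\hat A\subset F^r$. The associated graded ring is the
weighted polynomial ring $\kappa[X,Y]$. Indeed, it is a graded quotient of
$\kappa[X,Y]$. If it were a proper quotient, the length of $\hat A/F^r$ would
grow at most linearly in $r$, whereas that of $\hat A/\m^r\hat A$ grows
quadratically. It follows that initial forms multiply. Non-zero non-units have
initial forms of positive weight, and every element of $g'+\m^M$ has initial
form $\bar\Phi(X^a,Y^b)$. So it suffices to show that this polynomial is
irreducible.

A non-constant factor of $\bar\Phi(X^a,Y^b)$ is weighted homogeneous and is
divisible by neither $X$ nor $Y$. It therefore contains a pure power of $X$ and
a pure power of $Y$, and its weight is divisible by both $a$ and $b$. For each
of its monomials $X^iY^j$, this weight is $bi+aj$, so $a\mid i$ and $b\mid j$.
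Thus every factor is a polynomial in $X^a$ and $Y^b$. As $\bar\Phi$ is
irreducible, so is $\bar\Phi(X^a,Y^b)$.
\end{proof}

\begin{prop}\label{approx}
Let $S$ be a normal crossing divisor on a surface $\XX$, and let
$f_C\in K_C^*$ be given for each component $C$ of $S$. Then there are
$f\in K^*$ and an effective divisor $D$, having no component in common with
$S$, such that
\begin{itemize}
\item[(i)] $f/f_C\in K_C^{*n}$ for each component $C$ of $S$;
\item[(ii)] $n$ divides $\nu_C(f)$ for each curve $C$ not contained in
$S\cup D$;
\item[(iii)] $D$ has exactly one branch at each point of $D\cap S$.
\end{itemize}
\end{prop}

\begin{proof}
By Hensel's lemma, a unit of $K_C$ with residue $1$ is an $n^{\rm th}$ power.
Weak approximation therefore gives $f_0\in K^*$ satisfying (i). Let $D_0$ be an
effective divisor, with no component in $S$, which is congruent to $\dv(f_0)$
modulo $n$ on $\XX\setminus S$. Let $s_0$ be the section of $\LL=\OO(D_0)$ with
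divisor $D_0$. By graded prime avoidance, there is an ample line bundle $\HH$
with a section $h$ which vanishes at no node and at no generic point of $S$.
For a positive multiple $N$ of $n$, put
$$s_N=s_0h^N\in H^0(\XX,\LL\otimes\HH^{N}).$$
The zeros of $s_N$ on $S$ form a finite set $T$ of closed points, independent
of $N$. Let $\II$ be the ideal sheaf of $S$. We shall perturb $s_N$ by a section
of $\II\otimes\LL\otimes\HH^N$.

At each $P\in T$ fix trivializations of $\LL$ and $\HH$, using $h$ for the
latter when $P$ is a node. The germ of $s_N$ becomes an element
$s_{N,P}\in\m_P$. We claim that there is an integer $M$, independent of $N$,
such that for all $N$ and all $P\in T$ some $t_{N,P}\in\II_P$ satisfies
\begin{equation}\label{jets}
\text{every element of } s_{N,P}+t_{N,P}+\m_P^M
\text{ is irreducible in } \hat A_P.
\end{equation}
If $P$ is a node, then $s_{N,P}$ does not depend on $N$, and (\ref{node})
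applies. Otherwise $\II_P=(x)$ with $x\notin\m_P^2$. Then one of $s_{N,P}$ and
$s_{N,P}+x$ lies in $\m_P\setminus\m_P^2$, and any $M\geq 2$ will do. As $T$ is
finite, the claim follows.

Let $\JJ$ be the ideal sheaf $\prod_{P\in T}\m_P^M$. By Serre vanishing
(\cite{Ha}, III.5.2), we can fix $N$ so large that
$H^1(\XX,\JJ\II\otimes\LL\otimes\HH^N)=0$. Then the map
$$H^0(\XX,\II\otimes\LL\otimes\HH^N)\longrightarrow
\bigoplus_{P\in T}\II_P/\m_P^M\II_P$$
is onto. Choose a preimage $t$ of $(t_{N,P})_{P\in T}$, and set
$$s=s_N+t,\qquad D=\dv(s),\qquad f=f_0\,s/s_N.$$

The sections $s$ and $s_N$ have the same restriction to $S$. Hence $s\neq0$ and
$D\cap S=T$. Moreover $s/s_N$ is a unit with residue $1$ along each component of
$S$, which gives (i). Property (ii) follows from
$$\dv(f)=\bigl(\dv(f_0)-D_0\bigr)-N\dv(h)+D.$$
Property (iii) follows from \eqref{jets} and Lemma \ref{branch}.
\end{proof}

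\section{The local-global principle}

We first work on a fixed surface, where only finitely many local conditions are
needed.

\begin{theorem}\label{model}
Let $S$ be a normal crossing divisor on a surface $\XX$. Suppose that
$\alpha\in H^2(K,\mu_n)$ comes from
$H^2_{\text{\rm\'et}}(\XX\setminus S,\mu_n)$ and that
$\zeta\in H^3(K,\mu_n^{\otimes 2})$ is unramified at every curve not contained
in $S$. Suppose that for each component $C$ of $S$ there is $f_C\in K_C^*$ with
$\partial_C(\zeta-\alpha\cdot(f_C))=0$. Then $\zeta=\alpha\cdot(f)$ for some
$f\in K^*$.
\end{theorem}

\begin{proof}
Take $f$ and $D$ as in (\ref{approx}), and put $\xi=\zeta-\alpha\cdot(f)$.

\smallskip\noindent
{\it Step 1: $\xi$ is unramified outside $D$.}
If $C$ is a component of $S$, then $(f)=(f_C)$ over $K_C$ by (i), so
$\partial_C\xi=0$. For any other curve $C$, formula \eqref{residue} gives
\begin{equation}\label{off}
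\partial_C\xi=-\nu_C(f)\,\alpha_C.
\end{equation}
By (ii), this is zero unless $C$ is a component of $D$.

\smallskip\noindent
{\it Step 2: $\xi$ is unramified along $D$.}
Let $C$ be a component of $D$, let $Q$ be a closed point of $\tilde C$ and let
$P$ be its image in $\XX$.

If $P\notin S$, then $\operatorname{Spec}\OO_{\tilde C,Q}$ maps into
$\XX\setminus S$. So $\alpha_C$ comes from the \'etale cohomology of
$\OO_{\tilde C,Q}$, and $\inv_Q(\partial_C\xi)=0$ by \eqref{off}.

If $P\in S$, then $(C,Q)$ is the only branch of $D$ at $P$, by (iii). By
Step 1, all other branches at $P$ contribute zero to the sum in
(\ref{facts}(b)). So again $\inv_Q(\partial_C\xi)=0$.

Hence $\partial_C\xi=0$ by (\ref{facts}(a)). Thus $\xi$ is unramified at every
curve, and $\xi=0$ by (\ref{facts}(c)).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Choose a surface $\XX$ with function field $K$. The classes $\alpha$ and
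$\zeta$ come from the \'etale cohomology of some non-empty open subset
$U\neq\XX$. After blowing up $\XX$ and replacing $U$ by its inverse image, we
may assume that $\XX\setminus U$ is a normal crossing divisor. Now apply
(\ref{model}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{ps}]
The field $L=K(\mu_l)$ is a constant field extension of $K$, so it is a field of
the same kind. Its degree $d$ over $K$ divides $l-1$. Every discrete valuation
$w$ of $L$ lies over a discrete valuation $\nu$ of $K$, and $K_\nu\subset L_w$,
so the local hypothesis holds over $L$. A choice of primitive $l^{\rm th}$ root
of unity identifies $\mu_l^{\otimes 2}$ with $\mu_l$ and $\mu_l^{\otimes 3}$
with $\mu_l^{\otimes 2}$ over $L$, compatibly with cup product by
$H^1(L,\mu_l)$. By (\ref{general}), $\zeta_L=\alpha_L\cdot(g)$ for some
$g\in L^*$. Corestriction and the projection formula give
$$d\,\zeta=\alpha\cdot(N_{L/K}(g)).$$
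If $de\equiv 1$ modulo $l$, then $f=N_{L/K}(g)^e$ satisfies
$\zeta=\alpha\cdot(f)$.
\end{proof}

\begin{remark}
By purity for the Brauer group in dimension two, the hypothesis on $\alpha$ in
(\ref{model}) just says that $\alpha$ is unramified outside $S$. So
(\ref{model}) also gives the versions of the principle on a fixed model
(\cite{PS2}, 4.5 and 4.7). We have not treated the axiomatic variant
(\cite{PS2}, 4.4), which allows infinite residue fields at closed points and is
not needed for (\ref{ps}).
\end{remark}

\end{document}
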